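\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
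\newcommand{\bc}{\mathbf c}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Existence of the vacuum and localization\\ of positive energy representations\\ for topological groups with local flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We call an action $\alpha$ of $\R$ on a topological group $G$ local if, for all $g,h\in G$, the elements $g$ and $\alpha_t(h)$ commute for large $|t|$. Examples are translations on groups of compactly supported gauge transformations or diffeomorphisms. We prove that every positive energy representation of $G\rtimes_\alpha\R$ is locally quasi-equivalent to a ground state representation, and every irreducible one to a canonically determined vacuum representation. Under a connectedness assumption, we then show that every vacuum representation is the tensor product of a Gaussian factor and of prime factors, in each of which every invariant normal subgroup acts irreducibly or by scalars. For gauge groups on $\R\times Y$ with an arbitrary, possibly infinite dimensional, structure group, it follows that the non-Gaussian part is a tensor product over individual flow lines. These results need no smoothness, no spectral gap and no compactness condition.\\
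{\em Keywords:} positive energy representation, vacuum representation, local quasi-equivalence, tensor product, gauge group\\
{\em MSC2020:} 22E66, 22A25, 22E67, 46L55, 81T05
\end{abstract}

\section*{Introduction}

Consider a topological group $G$ with a continuous action $\alpha\colon\R\to\Aut(G)$. A unitary representation $(g,t)\mapsto\pi(g)e^{itH}$ of $G^\sharp:=G\rtimes_\alpha\R$ has {\it positive energy} if $H\geq0$. Neeb showed in \cite{Ne14} that irreducible positive energy representations are already irreducible on $G$, and he asked which representations of $G$ arise in this way. Most of what is known about this problem concerns representations generated by ground states, i.e., by vectors in $\ker H$. For periodic actions this is no restriction, once $H$ is suitably normalized (\cite{NR24}). For translation actions it is a serious one. Already the group $C^\infty_c(\R,K)$, with $K$ compact and simple, has many projective positive energy representations, including some of type~III (see \cite{DIT20} and the introduction of \cite{JN24}). The classification theorems of Tanimoto \cite{Ta11} and of Janssens and Neeb \cite[Thm.~9.11]{JN24} for such groups concern {\it vacuum representations}, for which $\ker H$ is spanned by a cyclic vector.

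In this paper we show that, locally, the vacuum assumption is always satisfied. The only hypothesis is that $\alpha$ is {\it local}: for $g,h\in G$, the elements $g$ and $\alpha_t(h)$ commute if $|t|$ is large. Our first main result, the Vacuum Theorem (Theorem~\ref{thm:vac}), says that, in every factorial positive energy representation, the weak limits
\[ \lim_{|t|\to\infty}\pi(\alpha_t(g))=\omega(g)\1 \]
exist, that $\omega$ is the positive definite function of a vacuum representation $\pi_\omega$, and that $\pi(g)\mapsto\pi_\omega(g)$ extends to isomorphisms of all local von Neumann algebras. A general positive energy representation is locally quasi-equivalent to a ground state representation. One consequence is that a translation covariant net of groups on $\R$, in any factorial positive energy representation, embeds locally into a chiral conformal net (Corollary~\ref{cor:conf}).

The second main result, the Factorization Theorem (Theorem~\ref{thm:fac}), describes the vacuum representations of connected groups. They are tensor products
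\[ \pi_\omega\cong\pi_\ab\otimes\bigotimes_{j\in J}\pi_j \]
of projective representations, where $\pi_\ab$ is a Gaussian representation of $G/(G,G)$ and, in each $\pi_j$, every $\alpha$-invariant normal subgroup acts irreducibly or by scalars. For general groups one expects an additional continuous tensor product, described by a cocycle with values in an arbitrary unitary representation (\cite{Ar70}). The main point is that locality and positivity of the energy force this representation to be trivial.

From this we derive the Localization Theorem (Theorem~\ref{thm:loc}). It applies to gauge groups $C^\infty_c(\R\times Y,K)_0$, where $K$ is any Lie group modeled on a locally convex space, and to their local central extensions. It asserts that the non-Gaussian part of $\pi_\omega$ is canonically a tensor product of representations living on single lines $\R\times\{y\}$. For smooth representations and finite dimensional semisimple $K$, localization on one-dimensional orbits is the main theorem of \cite{JN24}. The proof given there rests on the classification of cocycles and on the integrality of the level, and neither is available in our setting. On the other hand, \cite{JN24} treats all flows without fixed points, whereas our results do not cover periodic or recurrent flows.

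The problem of attaching a vacuum to a positive energy representation comes from quantum field theory on Minkowski space, where it goes back to Borchers, Haag and Schroer (\cite{BHS63}, \cite{Bo65}). It was later treated for massive particle representations in \cite{BF82}, under timelike asymptotic abelianness in \cite{BW92}, and under phase space conditions in \cite{Dy09}. These works use the full translation group and spacelike commutativity. We have only a single one-parameter group. Our starting point is a lemma of Buchholz on energy decreasing operators (\cite{Bu90}). In one dimension it leads to a logarithmically divergent estimate, and we remove the divergence by a cancellation which occurs for hermitian operators (Lemma~\ref{lem:comm}). Decompositions into prime factors and an infinitely divisible remainder were obtained for Wightman fields by Hegerfeldt (\cite{He75}). Other borrowed arguments are attributed where they occur.

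\medskip
{\bf Notation:} Scalar products are linear in the first argument. For subgroups $N_1,N_2\subseteq G$, the subgroup generated by their commutators is $(N_1,N_2)$. A prime denotes the commutant, and $\cM\vee\cN$ is the von Neumann algebra generated by $\cM$ and $\cN$. If $U_t=e^{itH}$ with $H\geq0$, then $P_E$ is the spectral projection of $H$ for $(-\infty,E]$, so that $P_E=0$ for $E<0$. For $A\in B(\cH)$, $f\in L^1(\R)$ and $s>0$ we put
\[ \alpha_t(A):=U_tAU_t^*,\qquad A(f):=\int_\R f(t)\alpha_t(A)\,dt,\qquad M_s(A):=\frac1s\int_0^s\alpha_t(A)\,dt. \]
We also write $\hat f(p):=\int_\R f(t)e^{ipt}\,dt$ and $f_T(t):=T^{-1}f(t/T)$.

\tableofcontents

\section{Local flows}

\begin{defn}
A subset $L$ of $G$, or of $B(\cH)$, has {\it width} $\leq\ell$ if $L$ and $\alpha_t(L)$ commute elementwise for $|t|\geq\ell$. The action $\alpha$ is {\it local} if every finite subset of $G$ has finite width. A subset $L\subseteq G$ is {\it confined} if $L\cup F$ has finite width for every finite subset $F\subseteq G$.
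\end{defn}

If $L$ has width $\leq\ell$, then the group generated by $\bigcup_{|t|\leq R}\alpha_t(L)$ has width $\leq\ell+2R$. For a local action, all finitely generated subgroups are confined.

\begin{defn}
(a) A {\it positive energy representation} $(\pi,U,\cH)$ consists of a unitary representation $\pi$ of $G$ which is continuous on every confined subgroup, and a strongly continuous group $U_t=e^{itH}$ with $H\geq0$ and
\[ U_t\pi(g)U_t^*=\pi(\alpha_t(g))\quad\mbox{ for }\quad g\in G,\ t\in\R. \]
It is {\it factorial} if $\pi(G)''$ is a factor. It is a {\it ground state representation} if $\pi(G)\ker H$ is total, and a {\it vacuum representation} if, in addition, $\ker H$ is spanned by a unit vector $\Omega$.

(b) Two representations $\pi_1$ and $\pi_2$ of $G$ are {\it locally quasi-equivalent} if, for every confined subgroup $L$, there is an isomorphism $\pi_1(L)''\to\pi_2(L)''$ of von Neumann algebras which maps $\pi_1(g)$ to $\pi_2(g)$ for $g\in L$.
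\end{defn}

Our continuity requirement is weaker than continuity on $G$. The two agree if $G$ is the direct limit of confined subgroups in the category of topological groups. By the Irreducibility Theorem of \cite{Ne14}, irreducible positive energy representations of $G^\sharp$ are factorial in the above sense.

\begin{ex}\label{ex:local}
(a) Let $Y$ be a manifold and let $\R$ act on $\R\times Y$ by translations. The induced action is local on every invariant group of compactly supported homeomorphisms of $\R\times Y$, and on every invariant group of compactly supported maps from $\R\times Y$ into a group. The elements supported in $[-R,R]\times Y$ form a confined subgroup.

(b) Projective representations lead to central $\T$-extensions $\hat G$ of $G$ with a lifted action. If $L_1,L_2\subseteq G$ are commuting subgroups, the commutator of lifts defines a continuous bicharacter $L_1\times L_2\to\T$. Hence a local action on $G$ always lifts to a local action on $(\hat G,\hat G)$. It is local on all of $\hat G$ if every finite subset of $G$ lies in a confined subgroup without non-trivial continuous characters.

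(c) Let $I\mapsto\cA(I)$ be a translation covariant net of von Neumann algebras on the bounded intervals of $\R$, with commuting algebras for disjoint intervals. Translations act locally on the union $G$ of the unitary groups of the $\cA(I)$, and each of these groups is confined. The same holds for the time translations of a net on Minkowski space in which timelike separated algebras commute (Huygens' principle).
\end{ex}

\section{Mean values of local operators}

No group $G$ occurs in this section. We fix $U_t=e^{itH}$ with $H\geq0$, and we say that $B\in B(\cH)$ {\it lowers the energy by} $\eps>0$ if $BP_E=P_{E-\eps}BP_E$ for all $E$. By the spectral theorem, this holds for $B=A(f)$ if $f$ is a Schwartz function with $\supp\hat f\subseteq(-\infty,-\eps]$. The first lemma is a variant of \cite[Lemma~2.1]{Bu90}.

\begin{lem}\label{lem:lower}
If $B$ lowers the energy by $\eps$ and $E\geq0$, then $\|BP_E\|^2$ and $\|B^*P_E\|^2$ are bounded by $(1+E/\eps)\|[B,B^*]\|$.
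\end{lem}

\begin{proof}
We have $\|BP_E\|\leq\|P_{E-\eps}B\|=\|B^*P_{E-\eps}\|$, and therefore
\[ \|B^*P_E\|^2\leq\|BP_E\|^2+\|[B,B^*]\|\leq\|B^*P_{E-\eps}\|^2+\|[B,B^*]\|. \]
After $\lfloor E/\eps\rfloor+1$ iterations, the projection on the right vanishes.
\end{proof}

For an operator $A$ in an algebra of finite width and $B=A(f_T)$, the obvious bound for $\|[B,B^*]\|$ is of order $T^{-1}$. Since the energy transfer is also of order $T^{-1}$, Lemma~\ref{lem:lower} then gives no decay in $T$. For hermitian $A$ we gain another factor $T^{-1}$.

\begin{lem}\label{lem:comm}
Suppose that $A=A^*$ commutes with $\alpha_t(A)$ for $|t|\geq\ell$. Then every Schwartz function $f$ satisfies
\[ \|[A(f),A(f)^*]\|\leq2\ell^2\|A\|^2\|f\|_2\|f'\|_2. \]
\end{lem}

\begin{proof}
Since $[\alpha_s(A),\alpha_t(A)]$ is antisymmetric in $(s,t)$, we have
\[ [A(f),A(f)^*]=i\iint\operatorname{Im}\big(f(s)\overline{f(t)}\big)\,[\alpha_s(A),\alpha_t(A)]\,ds\,dt. \]
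Further, $|\operatorname{Im}(f(s)\overline{f(t)})|\leq|f(s)-f(t)|\,|f(t)|$. The norm of the integral is thus at most
\[ 2\|A\|^2\int_{-\ell}^{\ell}\|f(\cdot+r)-f\|_2\|f\|_2\,dr\leq2\|A\|^2\|f\|_2\|f'\|_2\int_{-\ell}^\ell|r|\,dr.\qedhere \]
\end{proof}

\begin{prop}\label{prop:mean}
Let $\cL\subseteq B(\cH)$ be a von Neumann algebra of width $\leq\ell$.
\begin{description}
\item[\rm(i)] For $A\in\cL$, the strong limit $\Phi(A):=\lim_{s\to\infty}M_s(A)$ exists and commutes with $U$. For every $E$,
\begin{equation}\label{eq:unif}
\lim_{s\to\infty}\ \sup\big\{\|(M_s(A)-\Phi(A))P_E\|\colon A\in\cL,\ \|A\|\leq1\big\}=0.
\end{equation}
\item[\rm(ii)] The unital positive map $\Phi\colon\cL\to B(\cH)$ is normal.
\item[\rm(iii)] $\Phi$ is faithful: if $A\in\cL$ and $\Phi(A^*A)=0$, then $A=0$.
\end{description}
\end{prop}

\begin{proof}
(i) Fix a real even Schwartz function $\chi$ with $\hat\chi=1$ on $[-1,1]$. The constants $C_j$ below depend only on $\chi$. The Fourier transform of $\chi-\chi_2$ is real and even and vanishes on $[-\frac12,\frac12]$. Hence $\chi-\chi_2=f+\overline f$ for a Schwartz function $f$ with $\supp\hat f\subseteq(-\infty,-\frac12]$.

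Let $A=A^*\in\cL$ and $B:=A(f_T)$. Then $A(\chi_T)-A(\chi_{2T})=B+B^*$, and $B$ lowers the energy by $1/(2T)$. As $\|f_T\|_2\|(f_T)'\|_2=T^{-2}\|f\|_2\|f'\|_2$, the two lemmas give
\[ \|(A(\chi_T)-A(\chi_{2T}))P_E\|\leq C_1\ell\|A\|\frac{\sqrt{1+ET}}{T}\quad\mbox{ for }\quad E\geq0. \]
After doubling $C_1$, this holds for all $A\in\cL$. The right hand side is summable over $T=2^n$, $n\in\N$. The bounded sequence $A(\chi_{2^n})$ therefore has a strong limit $\Phi(A)$, and
\[ \|(A(\chi_T)-\Phi(A))P_E\|\leq C_2\ell\|A\|\frac{\sqrt{1+ET}}{T}\quad\mbox{ for }\quad T=2^n. \]
Since $\|\chi_T(\cdot-t)-\chi_T\|_1\to0$ for $T\to\infty$, the operator $\Phi(A)$ commutes with $U$.

For all $X\in B(\cH)$ we have $\|M_s(X)P_E\|\leq\|XP_E\|$ and $\|M_s(X-\alpha_t(X))\|\leq2\|X\||t|/s$. With $\int\chi=1$, this leads to
\[ \|(M_s(A)-\Phi(A))P_E\|\leq\|A\|\Big(C_3\frac Ts+C_2\ell\frac{\sqrt{1+ET}}{T}\Big)\quad\mbox{ for }\quad T=2^n. \]
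Letting first $s$ and then $n$ tend to infinity, we obtain \eqref{eq:unif}, and hence strong convergence.

(ii) For $\xi\in P_E\cH$, \eqref{eq:unif} exhibits the functional $\la\Phi(\cdot)\xi,\xi\ra$ on $\cL$ as a norm limit of normal functionals. It is therefore normal. As these vectors are dense, the same holds for all $\xi\in\cH$.

(iii) We use an analyticity argument in the spirit of \cite{Bo67}. The algebra $\cL_1:=\bigvee_{|t|\leq1}\alpha_t(\cL)$ has finite width, so that $\Phi$ is defined and normal on $\cL_1$. Hence $\{X\in\cL_1\colon\Phi(X^*X)=0\}$ is a $\sigma$-weakly closed left ideal. It equals $\cL_1(\1-e)$ for a projection $e\in\cL_1$, and $\Phi(e)=\1$.

Suppose that $\Phi(A^*A)=0$. Since $\Phi\circ\alpha_t=\Phi$, the ideal contains $\alpha_{-t}(A)$ for $|t|\leq1$. This means that $AU_te=0$ for $|t|\leq1$. The function $t\mapsto AU_te$ is the boundary value of a bounded holomorphic function on the upper half plane, so it vanishes identically. We conclude that $A\alpha_t(e)=0$ for all $t$, and averaging gives $A=A\Phi(e)=0$.
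\end{proof}

\section{The vacuum of a positive energy representation}

We shall use the Borchers--Arveson Theorem (\cite[Thm.~3.2.46]{BR02}): if a unitary one-parameter group $U$ with non-negative generator normalizes a von Neumann algebra, then it induces inner automorphisms of this algebra. In particular, $U$ commutes with its center.

\begin{thm}\label{thm:vac}
{\rm(Vacuum Theorem)} Let $\alpha$ be local and let $(\pi,U,\cH)$ be a positive energy representation.
\begin{description}
\item[\rm(i)] For $g\in G$ and $|t|\to\infty$, the operators $\pi(\alpha_t(g))$ converge weakly to an element of the center $\cZ$ of $\pi(G)''$.
\item[\rm(ii)] $\pi$ is locally quasi-equivalent to a ground state representation.
\item[\rm(iii)] If $\pi$ is factorial, write $\omega(g)\1$ for the limit in {\rm(i)}. Then the GNS representation $(\pi_\omega,\cH_\omega)$ of the positive definite function $\omega$ is a vacuum representation, and it is locally quasi-equivalent to $\pi$.
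\end{description}
\end{thm}

\begin{proof}
Fix a confined subgroup $L$. For a finite subset $F\subseteq G$ and $R>0$, let $\cL_{F,R}$ be the von Neumann algebra generated by $\pi(\alpha_t(L\cup F))$, $|t|\leq R$. These algebras have finite width and form a directed family. Their union $\cA$ is an $\alpha$-invariant $*$-algebra which contains $\pi(G)$ and $\pi(L)''$, and Proposition~\ref{prop:mean} defines $\Phi$ on $\cA$. For $A\in\cA$ and $h\in G$, the operators $\alpha_t(A)$ and $\pi(h)$ commute if $|t|$ is large. Therefore $\cZ$ contains $\Phi(A)$ and all weak cluster points of $\alpha_t(A)$ for $|t|\to\infty$.

(i) Put $X:=\pi(g)-\Phi(\pi(g))$, and suppose that $\alpha_{t_i}(X)\to Z$ weakly for a net with $|t_i|\to\infty$. Then $Z\in\cZ$ commutes with $U$. Since $M_s$ is normal, $\alpha_{t_i}(M_s(X))\to Z$ for each $s$. Thus $\|P_EZP_E\|\leq\|M_s(X)P_E\|$, and \eqref{eq:unif} shows that $Z=0$. By weak compactness, $\pi(\alpha_t(g))\to\Phi(\pi(g))$.

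(ii) Each unit vector $\xi\in\cH$ defines an invariant state $\omega_\xi(A):=\la\Phi(A)\xi,\xi\ra$ of $\cA$. Let $(\rho_\xi,\cH_\xi,\Omega_\xi)$ be its GNS representation. As $\omega_\xi$ is normal on each member of the directed family $(\cL_{F,R})$, so is $\rho_\xi$. It follows that $\Omega_\xi$ is cyclic for $\pi_\xi:=\rho_\xi\circ\pi$. Hence $\pi_\xi$ is the GNS representation of $\omega_\xi\circ\pi$ and does not depend on $L$. Normality also shows that $\pi_\xi$ is continuous on $L$, and that
\[ U^\xi_t\rho_\xi(A)\Omega_\xi:=\rho_\xi(\alpha_t(A))\Omega_\xi \]
defines a strongly continuous group $U^\xi_t=e^{itH_\xi}$.

We claim that $H_\xi\geq0$. Let $A\in\cA$, let $f$ be a Schwartz function with $\supp\hat f\subseteq(-\infty,-\eps]$ for some $\eps>0$, and put $B:=A(f)$. This operator is the norm limit of the elements $B_n:=A(f1_{[-n,n]})$ of $\cA$. Therefore the strong limit $Z:=\lim_sM_s(B^*B)$ exists and equals $\lim_n\Phi(B_n^*B_n)\in\cZ$. By normality, $\rho_\xi(B_n)\Omega_\xi=\int_{-n}^nf(t)U_t^\xi\rho_\xi(A)\Omega_\xi\,dt$, so that
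\[ \|\hat f(H_\xi)\rho_\xi(A)\Omega_\xi\|^2=\la Z\xi,\xi\ra. \]
It thus suffices to show that $Z=0$. Otherwise $\cK:=(\ker Z)^\bot$ is a non-zero subspace invariant under $U$ and $B$. Let $m:=\inf\Spec(H|_\cK)$ and pick $0\neq\eta\in P_{m+\eps/2}\cK$. Then $BU_t\eta\in P_{m-\eps/2}\cK=\{0\}$ for all $t$. This gives $Z\eta=0$, a contradiction.

We conclude that $\bigoplus_\xi\pi_\xi$ is a ground state representation. The restriction of $\bigoplus_\xi\rho_\xi$ to $\pi(L)''$ is normal, and it is injective by Proposition~\ref{prop:mean}(iii). It is therefore the required isomorphism.

(iii) Now $\Phi(A)=\omega(A)\1$, and all the states $\omega_\xi$ coincide with $\omega$. The proof of (ii) shows that $\pi_\omega$ is a ground state representation which is locally quasi-equivalent to $\pi$. Choose a unit vector $\xi$ in some $P_E\cH$. For $X\in\cA$ we have
\[ \omega(X^*X)=\lim_{s\to\infty}\frac1s\int_0^s\|XU_{-t}\xi\|^2\,dt\leq\|XP_E\|^2. \]
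For $X=M_s(A)-\omega(A)\1$, this and \eqref{eq:unif} imply
\[ \lim_{s\to\infty}\frac1s\int_0^sU^\xi_t\rho_\xi(A)\Omega_\xi\,dt=\omega(A)\Omega_\xi. \]
By the Mean Ergodic Theorem, $\ker H_\xi=\C\Omega_\xi$.
\end{proof}

We call $\pi_\omega$ the {\it vacuum of} $\pi$. By (i), it depends only on the quasi-equivalence class of $\pi$. Since every element of $G$ lies in a confined subgroup, locally quasi-equivalent representations have the same kernel, and the same elements act in them by scalars. In particular:

\begin{cor}
For a local action, every kernel of a positive energy representation of $G$ is the kernel of a ground state representation.
\end{cor}

\begin{rem}
Locality cannot be omitted. The Schr\"odinger representation of the three-dimensional Heisenberg group has positive energy for the free motion $(x,p)\mapsto(x+tp,p)$. A continuous positive definite function with the same central character vanishes at infinity modulo the center. If it were invariant, it would vanish for $p\neq0$, contrary to continuity. So no ground state representation has this central character.
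\end{rem}

It is known that a vacuum vector gives rise to conformal symmetry on the line. We can now drop the assumption that such a vector exists.

\begin{cor}\label{cor:conf}
Let $G$ be the union of an increasing family of subgroups $G(I)$, indexed by the bounded open intervals. Assume that $\alpha_t(G(I))=G(I+t)$ and that the groups of disjoint intervals commute. For every factorial positive energy representation $\pi$, there is a local M\"obius covariant net $\cB$ on $\cH_\omega$ such that $\pi(g)\mapsto\pi_\omega(g)$ extends to normal embeddings $\pi(G(I))''\to\cB(I)$.
\end{cor}

\begin{proof}
The groups $G(I)$ are confined, so that Theorem~\ref{thm:vac} applies. The rest of the proof is standard and takes place in $\cH_\omega$. Let $\cM$ be generated by all $\pi_\omega(G(I))$ with $I\subseteq(0,\infty)$. If $\eta\bot\cM\Omega$, then $\la U_t\pi_\omega(g)\Omega,\eta\ra$ vanishes for large $t$, and by analyticity for all $t$. Hence $\Omega$ is cyclic for $\cM$, and likewise for $\cM'$. Put
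\[ \cB(a,b):=\alpha_a(\cM)\cap\alpha_b(\cM)'\supseteq\pi_\omega(G((a,b))). \]
By \cite{Bo92}, the modular operator $\Delta$ of $(\cM,\Omega)$ satisfies $\Delta^{is}U_t\Delta^{-is}=U_{e^{-2\pi s}t}$. For $A\in\cB(0,b)$ and large $s$, we thus have $\Delta^{is}A\Omega\in\cB(0,1)\Omega$. Analyticity in $s$ gives $A\Omega\in\overline{\cB(0,1)\Omega}$, so that $\Omega$ is cyclic for $\cB(0,1)$. This means that $\alpha_1(\cM)\subseteq\cM$ is a standard half-sided modular inclusion. For such an inclusion, $\cB$ extends to a local M\"obius covariant net on the circle (\cite[Cor.~1.9]{GLW98}).
\end{proof}

\section{Tensor factors of vacuum representations}\label{sec:fac}

From now on we assume that $\alpha$ is local and that
\begin{description}
\item[\rm(C)] $G$ is generated by its connected confined subgroups.
\end{description}
In this section $(\pi,U,\cH)$ is a vacuum representation. We write $\omega(A):=\la A\Omega,\Omega\ra$ and $\omega(g):=\omega(\pi(g))$. By (C), the symmetric set $G^\times:=\{g\in G\colon\omega(g)\neq0\}$ generates $G$.

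The first lemma is well known from quantum field theory (cf.\ \cite{Dr77}). It uses only that $H\geq0$ and $\ker H=\C\Omega$.

\begin{lem}\label{lem:indep}
If the von Neumann algebra $\cN$ is normalized by $U$, then $\omega(AB)=\omega(A)\omega(B)$ for $A\in\cN$ and $B\in\cN'$. The projection $p$ onto $\overline{\cN\Omega}$ is minimal in $\cN'$.
\end{lem}

\begin{proof}
The function $\la U_tA\Omega,B^*\Omega\ra=\la U_{-t}B\Omega,A^*\Omega\ra$ is the Fourier transform of a measure supported both in $[0,\infty)$ and in $(-\infty,0]$. It is therefore constant and equals its mean value $\omega(A)\omega(B)$. It follows that $pBp=\omega(B)p$.
\end{proof}

For $\cN=\pi(G)''$, the lemma shows that $\pi$ is irreducible.

\begin{defn}
A {\it tensor factor} is a von Neumann algebra on $\cH$ which is normalized by $\pi(G)$ and by $U$. It is {\it prime} if it is minimal among the tensor factors different from $\C\1$.
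\end{defn}

Commutants, intersections and joins of tensor factors are tensor factors. The next lemma explains the terminology.

\begin{lem}\label{lem:typeI}
Every tensor factor $\cN$ is a factor of type~I. In the corresponding decomposition $\cH=\cH_\cN\otimes\cH_{\cN'}$ we have $\Omega=\Omega_\cN\otimes\Omega_{\cN'}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:indep}, $\omega$ is a normal character of the center of $\cN$. Hence there is a minimal central projection $z$ with $z\Omega=\Omega$. For $g\in G$, the minimal central projection $\pi(g)z\pi(g)^*$ is equal or orthogonal to $z$, and in the second case $\omega(g)=0$. Thus $z$ commutes with $\pi(G^\times)$, so that $z=\1$ and $\cN$ is a factor. Both assertions now follow from the fact that $\Omega$ lies in the range of a minimal projection of $\cN'$.
\end{proof}

Since automorphisms of $\cN\cong B(\cH_\cN)$ are inner, we obtain $\pi=\pi_\cN\otimes\pi_{\cN'}$ with projective representations $\pi_\cN$ and $\pi_{\cN'}$. We identify $(\cH_\cN,\Omega_\cN)$ with $(\overline{\cN\Omega},\Omega)$. Then $U$ is the tensor product of its restrictions to $\cH_\cN$ and $\cH_{\cN'}$. More generally, let $(\cN_j)$ be a commuting family of tensor factors with join $\cN$. By Lemma~\ref{lem:indep}, $\omega$ is a product state, so that $\cH_\cN\cong\bigotimes_j(\cH_{\cN_j},\Omega_{\cN_j})$. We then write $\pi_\cN\cong\bigotimes_j\pi_{\cN_j}$, which means that $\pi_\cN(g)$ implements on each $\cN_j$ the same automorphism as $\pi_{\cN_j}(g)$.

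For an $\alpha$-invariant normal subgroup $N\subseteq G$, the unitary lifts of $\pi_\cN(N)$ generate a tensor factor $\pi_\cN(N)''\subseteq\cN$. We shall also use the following elementary fact:
\begin{description}
\item[$(*)$] If two groups of unitary operators commute up to scalars, then the commutators in the first group commute with the second group.
\end{description}

The next lemma is the only place in this section where locality is used.

\begin{lem}\label{lem:coc}
Let $u$ be a unitary representation of the abstract group $G$ on $\cE$, covariant for a group $V_t=e^{itH_\cE}$ with $H_\cE\geq0$ and $\ker H_\cE=\{0\}$. Suppose that $b\colon G\to\cE$ has total range and satisfies
\[ b(gh)=b(g)+u(g)b(h)\quad\mbox{ and }\quad b(\alpha_t(g))=V_tb(g). \]
Then $u$ is trivial.
\end{lem}

\begin{proof}
Let $g,h\in G$. For large $t$, the elements $g$ and $\alpha_t(h)$ commute, and the cocycle identity gives
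\[ (V_tu(h)V_t^*-\1)b(g)=(u(g)-\1)V_tb(h). \]
The right hand side has mean value $0$. The von Neumann algebra generated by $u(h)$ has finite width, so that Proposition~\ref{prop:mean} applies to it, and we obtain $\Phi(u(h))=\1$. For $A:=u(h)-\1$, it follows that $\Phi(A^*A)=0$. Hence $A=0$.
\end{proof}

Step~2 of the following proof is the usual exponentiation argument for continuous tensor products (cf.\ \cite{AW66}, \cite{Ar70}).

\begin{prop}\label{prop:diffuse}
If a tensor factor $\cR$ contains no prime tensor factor, then $(G,G)$ acts by scalars in $\pi_\cR$.
\end{prop}

\begin{proof}
{\bf Step 1: Fine decompositions.} For a tensor factor $\cN$, let $e(\cN)$ be the projection onto $\overline{\cN'\Omega}$, and put
\[ a_g(\cN):=|\la\pi_\cN(g)\Omega_\cN,\Omega_\cN\ra|=\|e(\cN)\pi(g)\Omega\|. \]
This quantity is multiplicative on commuting tensor factors. In particular, it decreases as $\cN$ grows, and $a_g(\cN)a_g(\cN')=|\omega(g)|$. If a net $\cN_i$ decreases to $\cN$, then $e(\cN_i)$ increases to $e(\cN)$, so that $a_g(\cN_i)\to a_g(\cN)$. For $g\in G^\times$, passing to commutants gives the same conclusion for increasing nets.

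Choose a maximal chain $\mathfrak C$ of tensor factors contained in $\cR$. It contains $\C\1$ and $\cR$ and is closed under intersections and joins. It has no consecutive members $\cN_-\subsetneq\cN_+$, because $\cN_+\cap\cN_-'$ would then be prime. We claim that, for $g\in G^\times$, the function $a_g$ attains on $\mathfrak C$ every value $c\in(a_g(\cR),1]$. Let $\cN_-$ be the join of the members with $a_g\geq c$, and let $\cN_+$ be the intersection of the others. No member lies strictly between them, so that $\cN_-=\cN_+$. Since $a_g(\cN_+)\leq c\leq a_g(\cN_-)$, the claim follows.

The finite subchains $\bc=(\C\1=\cN_0\subseteq\cdots\subseteq\cN_n=\cR)$ of $\mathfrak C$ are directed by refinement. Each of them decomposes $\cR$ into the commuting tensor factors $\cP_i:=\cN_i\cap\cN_{i-1}'$. The number
\[ \theta_\bc(g):=\max_i\,\arccos a_g(\cP_i) \]
decreases under refinement, and our claim shows that it tends to $0$ for $g\in G^\times$. Since $\arccos|\la x,y\ra|$ is an invariant metric on projective space, $\theta_\bc(gh)\leq\theta_\bc(g)+\theta_\bc(h)$. Therefore
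\begin{equation}\label{eq:fine}
\lim_\bc\theta_\bc(g)=0\quad\mbox{ for all }\quad g\in G.
\end{equation}
In particular, $a_g(\cR)=\prod_ia_g(\cP_i)$ never vanishes.

{\bf Step 2: Exponentiation.} Let $v(g)\in\cH_\cR$ be the vector on the ray $\pi_\cR(g)[\Omega]$ with $\la v(g),\Omega\ra=1$. It depends continuously on the product vector $\pi(g)\Omega$, and $v(\alpha_t(g))=U_tv(g)$. For a subchain $\bc$ we have
\[ v(g)=\bigotimes_i\big(\Omega_{\cP_i}+b_i(g)\big),\qquad b_i(g)\bot\Omega_{\cP_i},\quad\|b_i(g)\|\leq\tan\theta_\bc(g). \]
Let $Q_\bc$ be the projection onto the orthogonal sum of the subspaces $\overline{\cP_i\Omega}\ominus\C\Omega$. These projections commute with $U$ and decrease under refinement. Let $Q$ be their limit, and put $b(g):=Qv(g)$.

For $g,h\in G$, the numbers $z_i:=\la b_i(g),b_i(h)\ra$ satisfy
\[ \sum_iz_i=\la Q_\bc v(g),v(h)\ra\to\la b(g),b(h)\ra\quad\mbox{ and }\quad\sum_i|z_i|\leq\|v(g)\|\|v(h)\|. \]
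By \eqref{eq:fine}, $\max_i|z_i|\to0$. As $\la v(g),v(h)\ra=\prod_i(1+z_i)$ for every $\bc$, we obtain
\begin{equation}\label{eq:exp}
\la v(g),v(h)\ra=e^{\la b(g),b(h)\ra}.
\end{equation}

{\bf Step 3: The cocycle.} Fix $g,\tilde g,h,\tilde h\in G$ and put
\[ D(k):=\la b(kg)-b(k\tilde g),\,b(kh)-b(k\tilde h)\ra\quad\mbox{ for }\quad k\in G. \]
By \eqref{eq:exp},
\[ e^{D(k)}=\frac{\la v(kg),v(kh)\ra\,\la v(k\tilde g),v(k\tilde h)\ra}{\la v(kg),v(k\tilde h)\ra\,\la v(k\tilde g),v(kh)\ra}. \]
This expression depends only on the four rays and is unitarily invariant, so that it does not depend on $k$. Since $D$ is continuous on confined subgroups, $D(k)=D(\1)$ whenever $k$ lies in a connected confined subgroup. The elements $k$ with this property for all $g,\tilde g,h,\tilde h$ form a subgroup, and by (C) it equals $G$. Hence
\[ u(k)\big(b(g)-b(\tilde g)\big):=b(kg)-b(k\tilde g) \]
defines a unitary representation $u$ of $G$ on the closed span $\cE$ of $b(G)$. Here we use $b(\1)=0$, which also shows that $b$ is a cocycle for $u$. As $b(\alpha_t(g))=U_tb(g)$, the representation $u$ is covariant for $U|_\cE$, and $\cE\bot\Omega$.

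By Lemma~\ref{lem:coc}, $u$ is trivial, so that $b$ is a homomorphism. For $k\in(G,G)$ we thus have $b(k)=0$. Then $\|v(k)\|=1$ by \eqref{eq:exp}, i.e., $v(k)=\Omega$. The tensor factor $\cN:=\pi_\cR((G,G))''$ therefore satisfies $\cH_\cN=\C\Omega$, which means that $\cN=\C\1$.
\end{proof}

\begin{thm}\label{thm:fac}
{\rm(Factorization Theorem)} Assume that $\alpha$ is local and that {\rm(C)} holds. Let $\pi$ be a vacuum representation, put $\cD:=\pi((G,G))''$ and $\pi_\ab:=\pi_{\cD'}$. Then $\cD$ is generated by a commuting family $(\cF_j)_{j\in J}$ of prime tensor factors, so that
\[ \pi\cong\pi_\ab\otimes\bigotimes_{j\in J}\pi_j\quad\mbox{ with }\quad\pi_j:=\pi_{\cF_j}. \]
The factors have the following properties:
\begin{description}
\item[\rm(i)] In each $\pi_j$, every $\alpha$-invariant normal subgroup of $G$ acts irreducibly or by scalars, and $(G,G)$ acts irreducibly.
\item[\rm(ii)] $\pi_\ab$ is Gaussian: $(G,G)$ acts by scalars, and $|\la\pi_\ab(g)\Omega,\Omega\ra|=e^{-q(g)}$ for a function $q\colon G\to[0,\infty)$ with
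\[ q(gh)+q(gh^{-1})=2q(g)+2q(h). \]
\end{description}
Every factorial positive energy representation is locally quasi-equivalent to such a tensor product.
\end{thm}

\begin{proof}
For a tensor factor $\cN\subseteq\cD$, the relative commutant of $\pi_\cN((G,G))''$ in $\cN$ lies in $\cD\cap\cD'=\C\1$. Hence $(G,G)$ acts irreducibly in $\pi_\cN$. By Zorn's Lemma, there is a maximal commuting family $(\cF_j)$ of prime tensor factors in $\cD$. Then $\cR:=\cD\cap(\bigvee_j\cF_j)'$ contains no prime tensor factor. By Proposition~\ref{prop:diffuse}, $(G,G)$ acts in $\pi_\cR$ both irreducibly and by scalars. Thus $\cR=\C\1$. Since all algebras involved are type~I factors, $\cD=\bigvee_j\cF_j$.

(i) If $N$ is invariant and normal, then $\pi_j(N)''$ is a tensor factor contained in the prime $\cF_j$. It is therefore $\C\1$ or $\cF_j$.

(ii) By the definition of $\cD$, the unitary lifts of $\pi_\ab(G)$ commute up to scalars. For two such lifts $V$ and $W$, the operators $V\otimes V$ and $W\otimes W^*$ therefore commute. We apply Lemma~\ref{lem:indep} on $\cH_{\cD'}\otimes\cH_{\cD'}$, to $U\otimes U$ and the algebra generated by all $V\otimes V$. This gives
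\[ \omega(VW)\omega(VW^*)=\omega(V)^2|\omega(W)|^2. \]
Hence $a(g):=a_g(\cD')$ satisfies $a(gh)a(gh^{-1})=a(g)^2a(h)^2$. It follows that $\{a>0\}$ is a subgroup. It contains $G^\times$, so that it equals $G$, and we put $q:=-\log a$.

The last assertion follows from Theorem~\ref{thm:vac}.
\end{proof}

Assertion (ii) is closely related to Weinless' results on ground states of linear Bose fields (\cite{We69}).

\section{Localization on flow lines}

We keep the assumptions of Section~\ref{sec:fac}.

\begin{defn}
Let $Y$ be a metric space. A {\it transversal structure} on $G$ is an increasing family of $\alpha$-invariant normal subgroups $G_S$, indexed by the open subsets $S\subseteq Y$, such that:
\begin{description}
\item[\rm(T1)] $G_{S_1}$ and $G_{S_2}$ commute if $S_1\cap S_2=\emptyset$.
\item[\rm(T2)] For every open cover $(S_i)$ of $Y$, the subgroups $G_{S_i}$ generate $G$.
\end{description}
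\end{defn}

\begin{ex}\label{ex:gauge}
Let $Y$ be a finite dimensional metrizable manifold and $K$ a Lie group modeled on a locally convex space. Let $G_S:=C^\infty_c(\R\times S,K)_0$ be the group of those maps which can be joined to $\1$ within maps supported in a compact subset of $\R\times S$. Put $G:=G_Y$, with the translation action. Then (C) and (T1) are clear.

To verify (T2), choose a chart $\varphi\colon V\to\varphi(V)$ of $K$ with convex range and $\varphi(\1)=0$. The $V$-valued maps $g$ generate $G$. Let $\chi_1,\ldots,\chi_n$ be those members of a subordinate partition of unity which do not vanish on the projection of $\supp g$ to $Y$, and put
\[ g_k:=\varphi^{-1}\circ\big((\chi_1+\cdots+\chi_k)\cdot(\varphi\circ g)\big). \]
Then $g_0=\1$, $g_n=g$, and each $g_{k-1}^{-1}g_k$ lies in some $G_{S_i}$.

The inverse images of the $G_S$ form a transversal structure on every central $\T$-extension in which locality and (T1) persist. For finite dimensional semisimple $K$, this is the case for every extension to which $\alpha$ lifts, by the argument in Example~\ref{ex:local}(b).
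\end{ex}

\begin{lem}\label{lem:dual}
Let $\pi$ be a vacuum representation and $\cD=\pi((G,G))''$. If $G=N_1N_2$ for $\alpha$-invariant normal subgroups $N_1$ and $N_2$, then
\[ \cD\cap\pi(N_2)'\subseteq\pi((G,N_1))''. \]
\end{lem}

\begin{proof}
Consider the tensor factors $\cC:=\pi((N_1,N_2))''$ and $\cD_i:=\pi_{\cC'}((N_i,N_i))''\subseteq\cC'$. In $\pi_{\cC'}$, the groups $N_1$ and $N_2$ commute up to scalars. By $(*)$, $\cD_1$ commutes with $\cD_2$. From $\pi=\pi_\cC\otimes\pi_{\cC'}$ we obtain
\[ \cC\vee\cD_i=\cC\vee\pi((N_i,N_i))''\subseteq\pi((G,N_i))''\subseteq\pi(N_i)''. \]
The group $(G,G)$ is generated by $(N_1,N_1)$, $(N_2,N_2)$ and $(N_1,N_2)$. Hence $\cD$ is the tensor product of the three type~I factors $\cC$, $\cD_1$ and $\cD_2$, and
\[ \cD\cap\pi(N_2)'\subseteq\cD\cap(\cC\vee\cD_2)'=\cD_1\subseteq\pi((G,N_1))''.\qedhere \]
\end{proof}

\begin{thm}\label{thm:loc}
{\rm(Localization Theorem)} Assume that $\alpha$ is local, that {\rm(C)} holds, and that $(G_S)$ is a transversal structure. Let $\pi$ be a factorial positive energy representation with vacuum $\pi_\omega$. Put
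\[ \cF_y:=\bigcap_{S\ni y}\pi_\omega((G,G_S))''\quad\mbox{ and }\quad\Sigma:=\{y\in Y\colon\cF_y\neq\C\1\}, \]
and let $\pi_y$ be the projective representation defined by the tensor factor $\cF_y$. Then $\pi$ is locally quasi-equivalent to
\[ \pi_\omega\cong\pi_\ab\otimes\bigotimes_{y\in\Sigma}\pi_y, \]
where $\pi_\ab$ is Gaussian. In $\pi_y$, the group $G_S$ acts irreducibly if $y\in S$, and by scalars if $y\notin\overline S$. If $\cH_\omega$ is separable, then $\Sigma$ is countable.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:vac}, we may assume that $\pi=\pi_\omega$. We have $\cF_y\subseteq\pi(G_S)''$ for $y\in S$, and (T1) gives $\cF_y\subseteq\pi(G_S)'$ for $y\notin\overline S$. Since $\pi(G_S)''$ is a factor, this proves the assertions on $\pi_y(G_S)$. It also shows that the $\cF_y$ commute pairwise. By Lemmas~\ref{lem:indep} and \ref{lem:typeI}, the subspaces $\overline{\cF_y\Omega}\ominus\C\Omega$, $y\in\Sigma$, are mutually orthogonal and non-zero, which proves the last assertion.

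It remains to show that the $\cF_y$ generate $\cD$. In view of Theorem~\ref{thm:fac}, it suffices to show that every prime tensor factor $\cF\subseteq\cD$ lies in some $\cF_y$. Call an open set $S$ {\it active} if $G_S$ acts irreducibly in $\pi_\cF$. If $S$ is not active, then $G_S$ acts by scalars. By (T2), the inactive sets do not cover $Y$, so that there is a point $y$ all of whose open neighborhoods are active.

We claim that every open set $S_0$ with $y\notin\overline{S_0}$ is inactive. Suppose that $S_0$ is active, and choose $r>0$ such that the ball $B(y,6r)$ misses $S_0$. Let $S_1$ and $S_2$ be open balls of radius $r$. If they are disjoint, then $G_{S_1}$ and $G_{S_2}$ commute. Otherwise $S_1\cup S_2$ has diameter $\leq4r$ and thus misses one of the active sets $B(y,r)$ and $S_0$. Then (T1) and $(*)$ show that $(G_{S_1},G_{S_2})$ acts by scalars in $\pi_\cF$. By (T2), the same holds for $(G,G)$. This contradicts $\C\1\neq\cF\subseteq\cD$ and proves the claim.

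Now let $S$ be an open neighborhood of $y$, and let $S_0$ be the complement of a closed ball around $y$ of positive radius which is contained in $S$. Then $G=G_SG_{S_0}$ by (T2), and $\cF\subseteq\pi(G_{S_0})'$ by the claim. Lemma~\ref{lem:dual} gives $\cF\subseteq\pi((G,G_S))''$. As $S$ was arbitrary, $\cF\subseteq\cF_y$.
\end{proof}

\begin{cor}\label{cor:cov}
In the situation of Theorem~\ref{thm:loc}, assume that $\cH$ is separable and that $G$ is a countable union of confined subgroups. Let $\Gamma$ be a group of automorphisms of $G$ commuting with $\alpha$, which also acts on $Y$ by homeomorphisms such that $\gamma(G_S)=G_{\gamma S}$. If all $\Gamma$-orbits in $Y$ are uncountable and $\pi\circ\gamma$ is quasi-equivalent to $\pi$ for every $\gamma\in\Gamma$, then $\pi((G,G))\subseteq\T\1$.
\end{cor}

\begin{proof}
For each confined subgroup $L$, the algebra $\pi_\omega(L)''\cong\pi(L)''$ has separable predual. Hence $\cH_\omega$ is separable and $\Sigma$ is countable. By Theorem~\ref{thm:vac}(i), $\omega$ is $\Gamma$-invariant. Thus $\Gamma$ is unitarily implemented on $\cH_\omega$ and preserves $\Sigma$, so that $\Sigma=\emptyset$. Therefore $(G,G)$ acts by scalars in $\pi_\omega$, and hence in $\pi$.
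\end{proof}

For $Y=\R^{d-1}$ with $d\geq2$, the corollary applies to the groups in Example~\ref{ex:gauge}. Whatever the structure group is, their separable factorial positive energy representations which are covariant under all translations of $\R^d$ factor through Heisenberg groups.

\begin{rem}
The Gaussian factor need not be localized on lines. For $K=\R$, the Weyl operators on the Fock space over $L^2(\R_+,p\,dp)\otimes L^2(\R^{d-1})$ define a translation covariant vacuum representation of the Heisenberg group of $C^\infty_c(\R^d)$ with the symplectic form $\int f\,\partial_1g$.
\end{rem}

\begin{prob}
Is there an analog of Theorem~\ref{thm:loc}, for arbitrary structure groups, for the rotation action on $\T\times Y$? Proposition~\ref{prop:mean} needs arbitrarily long times without return, so that our proof does not apply.
\end{prob}

\end{document}
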